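\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal P}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse membership problems via Frobenius]{Sparse effective membership problems\\ via the Frobenius map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short algebraic proofs of the sparse Nullstellensatz and the sparse Macaulay, Max N\"other, Andersson-G\"otmark and Hickel theorems that Wulcan obtained with residue currents. The arguments take place in one semigroup ring and rest on Noether normalization and the Frobenius map. They are valid in every characteristic, and the Newton polytope need not be smooth.
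\end{abstract}

\section{Introduction}\label{intro}

In characteristic $p$, membership in an ideal of a toric ring can be tested after raising everything to a high power of $p$, and in that test a fixed nonzero factor may be ignored. The aim of this paper is to show that this observation, together with a count of lattice points, is enough to prove the sparse effective membership theorems in \cite{W}.

Let $\kk$ be an algebraically closed field, let $F_1,\ldots,F_m,\Phi\in\kk[z_1,\ldots,z_n]$, where $m,n\geq1$, and put $(F)=(F_1,\ldots,F_m)$ and $\mu=\min(m,n)$. Given $\Psi\in(F)$, typically a power of $\Phi$, one wants a small solution of
\begin{equation}\label{division}
F_1G_1+\cdots+F_mG_m=\Psi .
\end{equation}
Degree bounds for the Nullstellensatz were found by Brownawell \cite{Br}, Koll\'ar \cite{K} and Jelonek \cite{J}. Sombra \cite{So} measured the $F_j$ by their Newton polytope instead. Wulcan \cite{W} then proved five theorems of this sparse kind over $\C$, by studying the Bochner-Martinelli residue current on a toric manifold. We reprove all five, in a somewhat stronger form.

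Throughout, $\Q\subseteq\R^n_{\geq0}$ is a lattice polytope containing the origin and $X_\Q$ is its projective toric variety. We write $\supp F$ for the set of exponents occurring in $F$. We say that $\Psi$ is \emph{represented in $s\Q$} if \eqref{division} has a polynomial solution with $\supp(F_jG_j)\subseteq s\Q$ for all $j$. Homogenizations are recalled in Section~\ref{rings}.

The first result is of Macaulay type and is originally due to Castryck-Denef-Vercauteren \cite{CDV}.

\begin{thm}\label{mac}
Suppose that $\supp F_j\subseteq\Q$ and that the $\Q$-homogenizations of the $F_j$ have no common zero in $X_\Q$. Then $1$ is represented in $(n+1)\Q$.
\end{thm}

In the other four theorems we assume that
\begin{equation}\label{standing}
a\Sigma^n\subseteq\Q\quad\text{and}\quad\supp\Phi\subseteq e\Q,
\end{equation}
where $\Sigma^n$ is the standard simplex, $a$ is a positive integer and $e\geq0$ is rational. We let $V$ be $n!$ times the Euclidean volume of $\Q$; note that $V\geq a^n\geq a$. The next statement corresponds to N\"other's $AF+BG$ Theorem.

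\begin{thm}\label{max}
Let $m\leq n$ and $\supp F_j\subseteq d_j\Q$, where $d_j>0$ and $d_j\Q$ is a lattice polytope. Suppose that the common zero set of the $d_j\Q$-homogenizations of the $F_j$ has codimension $m$ in $X_\Q$, and that none of its irreducible components lies at infinity. If $\Phi\in(F)$, then $\Phi$ is represented in $e\Q$.
\end{thm}

Components at infinity can be allowed, at the cost of a volume term. For $\Q=d\Sigma^n$ this goes back to Andersson-G\"otmark \cite{AG}.

\begin{thm}\label{ag}
Suppose that $\supp F_j\subseteq\Q$ and that the common zero set of the $F_j$ has codimension $m\leq n$ in $\kk^n$. If $\Phi\in(F)$, then $\Phi$ is represented in $(e+mV/a)\Q$.
\end{thm}

The last two theorems put no condition on the zero set. The first is the sparse form of Hickel's effective Brian\c con-Skoda Theorem \cite{H}. Here $\Phi$ is called \emph{integral over} $(F)$ if $\Phi^r+H_1\Phi^{r-1}+\cdots+H_r=0$ for some $H_i\in(F)^i$.

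\begin{thm}\label{hickel}
Suppose that $\supp F_j\subseteq\Q$ and that $\Phi$ is integral over $(F)$. Then $\Phi^\mu$ is represented in
\[
\max\big(\mu(e+V/a),\ \min(m,n+1)\big)\,\Q .
\]
\end{thm}

\begin{thm}\label{nss}
Suppose that $\supp F_j\subseteq\Q$ and that $\Phi$ vanishes at the common zeros of the $F_j$ in $\kk^n$. Then $\Phi^{\mu V}$ is represented in
\[
\max\big(\mu(e+1/a)V,\ \min(m,n+1)\big)\,\Q .
\]
\end{thm}

These statements contain Theorems 1.1--1.5 and 5.3 of \cite{W}, as we check in Section~\ref{compare}. There $\Q$ is required to be smooth, except in the first theorem, and also ``large'' in the second. Whether these requirements are needed is left open in \cite{W}; it follows that they are not.

The proofs run as follows. We homogenize the $F_j$ to generators of an ideal $I$ in the semigroup ring of $\Q$. A Noether normalization of degree at most $V$ shows that a suitable homogenization $\psi$ of $\Phi$, or of $\Phi^V$, satisfies $\psi^{N+C}\in I^N$ for a fixed $C$ and all $N$. In characteristic $p$ the pigeonhole principle then places $\psi^{\mu q}$, up to a fixed factor, in the ideal generated by the $q$th powers of the generators. Taking $q$th roots removes the factor. Theorem~\ref{ag} needs one further step, a comparison of two Koszul complexes.

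No currents, resolution of singularities, vanishing theorems or intersection theory are used, and we do not quote the Brian\c con-Skoda Theorem or any effective Nullstellensatz. The Frobenius technique is that of Hochster-Huneke \cite{HH}, and the normalization is inspired by Jelonek \cite{J}.

Section~\ref{toric} contains background on toric rings. The volume enters in Section~\ref{volume}, and Section~\ref{basic} gives the membership criterion. The five theorems are deduced in Section~\ref{results}. Section~\ref{discussion} compares the results and the proofs with earlier work.

\section{Toric rings}\label{toric}

\subsection{Rings from polytopes}\label{rings}
Let $b$ be a common denominator of those of the numbers $1/a$, $e$, $d_j$ that occur in the theorem at hand, and let $\Lambda=\Z^n\times\frac1b\Z$. Let $R$ be the $\kk$-span of the monomials
\[
z^\alpha t^s,\qquad(\alpha,s)\in\Lambda,\quad s\geq0,\quad\alpha\in s\Q .
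\]
This is a finitely generated domain, graded by $s$, with $R_0=\kk$ and $\Proj R=X_\Q$. Every monomial in $R$ has a power that is a product of monomials $z^\alpha t$ with $\alpha$ a vertex of $\Q$. Hence $R$ is integral over $\kk[R_1]$.

The \emph{$s\Q$-homogenization} of a polynomial $\Psi$ supported in $s\Q$ is $t^s\Psi\in R_s$. Put
\[
f_j=t^{d_j}F_j,\qquad I=(f_1,\ldots,f_m)\subseteq R,
\]
where $d_j=1$ except in Theorem~\ref{max}. Taking homogeneous parts, we see that \emph{$\Psi$ is represented in $s\Q$ as soon as $t^s\Psi\in I$.}

Under \eqref{standing} we have $R[1/t]=\kk[z,t^{\pm1/b}]$. So $\dim R=n+1$, and $\{t=0\}=X_\Q\setminus\kk^n$ is the part at infinity. We write $\varphi=t^e\Phi$. If $\Phi\in(F)$, then $t^l\varphi\in I$ for some integer $l\geq0$.

The hypothesis on the zero set in Theorem~\ref{mac} means that $\dim R/I=0$. The one in Theorem~\ref{max} gives $\dim R/(I,t)\leq n-m$. We use these hypotheses only in this form.

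\subsection{Reduction to positive characteristic}
Fix $\Q$, $m$, $a$, $e$ and the $d_j$. If $\Phi$ is assumed to lie in $(F)$, or to be integral over it, fix also the degrees occurring in an identity that expresses this. Each theorem then becomes a first-order sentence about the coefficients of the polynomials, and the sentence does not depend on $\kk$. Indeed, the conclusion says that a linear system is solvable, and the dimension hypotheses concern fibers of families of finite type over $\Z$, so they are constructible by Chevalley's Theorem.

By the Lefschetz principle \cite[Section~2.2]{M}, a sentence true in all algebraically closed fields of positive characteristic is true in those of characteristic zero. \emph{From now on we therefore assume that $\kk$ has characteristic $p>0$.} The letter $q$ denotes a power of $p$, and $I^{[q]}=(f_1^q,\ldots,f_m^q)$.

\subsection{The Frobenius map}
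The two lemmas below are well known. The first says that ideals of $R$ are tightly closed. The second is Hochster's theorem \cite{Ho} that $R$ is Cohen-Macaulay, proved as in \cite{HH}.

\begin{lma}\label{root}
Let $c,\chi,g_1,\ldots,g_r\in R$ with $c\neq0$. If $c\chi^q\in(g_1^q,\ldots,g_r^q)$ for all $q$, then $\chi\in(g_1,\ldots,g_r)$.
\end{lma}

\begin{proof}
Write $w^\gamma$, $\gamma\in\Lambda$, for the Laurent monomials in $z$ and $t^{1/b}$, and let $w^\beta$ occur in $c$. Define an additive map $\tau$ on $\kk[\Lambda]$ by $\tau(\lambda w^{\beta+q\gamma})=\lambda^{1/q}w^\gamma$ for $\lambda\in\kk$, and by letting $\tau$ kill the terms with exponent outside $\beta+q\Lambda$. Then $\tau(g^qh)=g\tau(h)$. For large $q$, $\tau(c)$ is a nonzero constant.

The cone over $\Q$ is cut out by finitely many inequalities $\ell\geq0$, with $\ell$ linear and integer valued on $\Lambda$. When $q>\ell(\beta)$, the inequality $\ell(\beta+q\gamma)\geq0$ forces $\ell(\gamma)\geq0$. Thus $\tau(R)\subseteq R$ for large $q$. Now apply $\tau$ to a relation $c\chi^q=\sum g_j^qh_j$.
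\end{proof}

\begin{lma}\label{cm}
Assume \eqref{standing}. Let $g_1,\ldots,g_r\in R$, $r\leq n+1$, be homogeneous of positive degree, with $\dim R/(g_1,\ldots,g_r)\leq n+1-r$. Then they form a regular sequence.
\end{lma}

\begin{proof}
Extend them to a homogeneous system of parameters, so that $R$ is finite over the polynomial ring $A=\kk[g_1,\ldots,g_{n+1}]$. Choose a free $A$-submodule $M\subseteq R$ of maximal rank, and $0\neq c\in A$ with $cR\subseteq M$. If $g_i\chi\in(g_1,\ldots,g_{i-1})R$, then $g_i^q\,c\chi^q\in(g_1^q,\ldots,g_{i-1}^q)M$. Since $M$ is free and contains $c\chi^q$, we get $c\chi^q\in(g_1^q,\ldots,g_{i-1}^q)M$. Lemma~\ref{root} gives $\chi\in(g_1,\ldots,g_{i-1})R$.
\end{proof}

\section{The volume estimate}\label{volume}

In this section and the next, all $d_j$ equal $1$. We are interested in homogeneous elements $\psi\in R$ for which there is an integer $C\geq0$ such that
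\begin{equation}\label{star}
\psi^{N+C}\in I^N\quad\text{for all }N\geq0 .
\end{equation}

\begin{prop}\label{loj}
Assume \eqref{standing}, and let $\supp\Psi\subseteq s\Q$, where $0\leq s\in\frac1b\Z$. Suppose that either
\begin{enumerate}
\item[(a)] $\Psi$ is integral over $(F)$, or
\item[(b)] $\Psi=\Phi^V$, where $\Phi$ vanishes at the common zeros of the $F_j$.
\end{enumerate}
Then $\psi=t^{s+V/a}\Psi$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
\emph{Step 1: a normalization of degree at most $V$.} Let $u$ be a new variable, let $O=\kk[u]_{(u)}$, and let
\[
S=O[R_1,\,f_1/u,\ldots,f_m/u],
\]
graded by the degree in $t$. Its fraction field is $\kk(u,z,t)$. Each $S_d$ is a finite free $O$-module of rank at most
\[
\dim_\kk R_d=\#(d\Q\cap\Z^n)=(V+o(1))\,d^n/n! .
\]
So $S/uS$ is a standard graded $\kk$-algebra of dimension at most $n+1$. By Noether normalization there are $\theta_0,\ldots,\theta_n\in S_1$ such that it is finite over $\kk[\theta]$. Nakayama's Lemma, applied to each $S_d$, shows that $S$ is finite over $D=O[\theta_0,\ldots,\theta_n]$. Comparing transcendence degrees, we see that $D$ is a polynomial ring over $O$.

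Let $r=[\Frac S:\Frac D]$. Choose $r$ homogeneous elements of $S$ that are linearly independent over $D$, say of degrees at most $d_0$. Then $S_d$ has rank at least $r\binom{d-d_0+n}{n}$ for large $d$. Therefore $r\leq V$.

\smallskip
\emph{Step 2: valuations.} Let $v$ be any extension of the $u$-adic valuation of $\Frac D$ to an algebraic closure that contains $R$ and $S$, with $v(u)=1$. Both rings are integral over $D$, so $v\geq0$ on them. In particular $v(t)\geq0$ and $v(f_j)\geq1$. A ramification index is at most the degree of the field extension, so
\begin{equation}\label{gap}
\text{each nonzero value of $v$ on $\kk(z)$ has modulus at least $1/V$.}
\end{equation}
We claim that $v(\psi)\geq1$.

Suppose first that $v(z_i)<0$ for some $i$. Since $z_i^at\in R$, \eqref{gap} gives $v(t)\geq a/V$. As $t^s\Psi\in R$, it follows that $v(\psi)\geq v(t^{V/a})\geq1$.

Otherwise $v\geq0$ on $\kk[z]$. Put $\rho=\min_jv(F_j)$, so that $v(t)+\rho\geq1$. In case (a), the equation of integral dependence gives $v(\Psi)\geq\rho$. In case (b), if $\rho>0$, then $v(\Phi)>0$ by Hilbert's Nullstellensatz, and so $v(\Psi)\geq1$ by \eqref{gap}. In both cases $v(\Psi)\geq\min(1,\rho)$, whence $v(t\Psi)\geq1$. Since $s+V/a\geq1$, the claim follows.

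\smallskip
\emph{Step 3: the minimal polynomial.} As $D$ is factorial, the minimal polynomial $Y^C+c_1Y^{C-1}+\cdots+c_C$ of $\psi$ over $\Frac D$ has its coefficients in $D$. Step 2 applies to every extension $v$, so all the roots have value at least $1$. Thus $u^i$ divides $c_i$ in $D$. This makes $\psi/u$ a root of a monic polynomial of degree $C$ over $D$, and hence
\[
\psi^{N+C}/u^N=u^C(\psi/u)^{N+C}\in\sum_{i<C}D\,u^C(\psi/u)^i\subseteq D[\psi].
\]
Consider the Laurent series in $u$ over $R$ in which the coefficient of $u^{-i}$ lies in $I^i$ for each $i>0$. They form a ring that contains $O$, $R$ and the $f_j/u$, and hence $D[\psi]$. So $\psi^{N+C}\in I^N$.
\end{proof}

\section{The basic result}\label{basic}

The following criterion does not require \eqref{standing}.

\begin{thm}\label{basicthm}
Let $\psi$ satisfy \eqref{star}. Then every homogeneous multiple $\chi$ of $\psi^\mu$ of degree at least $\min(m,n+1)$ belongs to $I$.
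\end{thm}

For $m\leq n$ the next lemma is just the pigeonhole principle $I^{mq}\subseteq I^{[q]}$. For larger $m$ we combine that principle with the fact that any $n+2$ elements of $R$ are algebraically dependent.

\begin{lma}\label{pigeon}
There is an integer $C_1\geq0$ such that, for all $q$, every homogeneous element of $I^{\mu q+C_1}$ of degree at least $\min(m,n+1)q+C_1$ lies in $I^{[q]}$.
\end{lma}

\begin{proof}
Present $R$ as a graded quotient of $\kk[x_1,\ldots,x_r]$, where the variables have positive degrees and $x_j\mapsto f_j$ for $j\leq m$. The \emph{weight} of a monomial is the sum of its first $m$ exponents. Order the monomials of each degree by declaring those of lower weight to be larger, and breaking ties lexicographically. Multiplication by a monomial preserves this order.

For each set of $n+2$ variables, choose a nonzero homogeneous polynomial in them that maps to zero in $R$. Let $B$ be a positive integer that exceeds all exponents in these polynomials, and call an exponent \emph{big} if it is at least $B$. A monomial with $n+2$ big exponents is divisible by the largest monomial of one of the chosen polynomials. So in $R$ it equals a linear combination of smaller monomials, which have the same degree and no lower weight. This rewriting terminates, since each degree has finitely many monomials. Hence a homogeneous element of $I^N$ is a combination of monomials of its own degree that have weight at least $N$ and at most $n+1$ big exponents.

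Take $C_1\geq B\sum_i\deg x_i$, so that $C_1\geq mB$. Consider a monomial with at most $n+1$ big exponents whose first $m$ exponents are all less than $q$. If at most $\mu$ of these $m$ are big, its weight is less than $\mu q+C_1$. If not, then $m>n$, exactly $n+1$ of them are big, and no other exponent is big; so its degree is less than $(n+1)q+C_1$. Thus every monomial in the expansion of an element as in the statement is divisible by some $x_j^q$ with $j\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basicthm}]
We may assume that $\chi\neq0$. Put $c=\psi^C\chi^{C_1}$. Then $c\chi^q$ is a multiple of $\psi^{\mu q+C_1+C}$, so it lies in $I^{\mu q+C_1}$. Its degree is at least $\min(m,n+1)q+C_1$. By Lemma~\ref{pigeon} it lies in $I^{[q]}$, and by Lemma~\ref{root}, $\chi\in I$.
\end{proof}

\section{Results and proofs}\label{results}

\subsection{The theorems of Macaulay and N\"other}

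\begin{proof}[Proof of Theorem~\ref{mac}]
Since $\dim R/I=0$, the $\kk[f_1,\ldots,f_m]$-module $R$ is generated by finitely many homogeneous elements, say of degree at most $C$. Then $t^{N+C}\in I^N$ for all $N$. Theorem~\ref{basicthm} with $\psi=t$ gives $t^{n+1}\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
By Lemma~\ref{cm}, the sequence $f_1,\ldots,f_m,t$ is regular. So $t^l\varphi\in I$ implies $\varphi\in I$.
\end{proof}

\subsection{Hickel's Theorem and the Nullstellensatz}

\begin{proof}[Proof of Theorems~\ref{hickel} and~\ref{nss}]
Let $(\Psi,s)=(\Phi,e)$ in the first case and $(\Psi,s)=(\Phi^V,eV)$ in the second. By Proposition~\ref{loj}, $\psi=t^{s+V/a}\Psi$ satisfies \eqref{star}. Put
\[
\sigma=\max\big(\mu(s+V/a),\ \min(m,n+1)\big).
\]
Then $t^\sigma\Psi^\mu$ is a multiple of $\psi^\mu$, and Theorem~\ref{basicthm} shows that it lies in $I$.
\end{proof}

\subsection{The theorem of Andersson-G\"otmark}
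Here the $f_j$ need not form a regular sequence, so we compare their Koszul complex with that of a sequence which is regular. Let $K$ be the Koszul complex of $f_1^q,\ldots,f_m^q$ over $R$.

\begin{lma}\label{exact}
There is an integer $C_2\geq0$ such that, for all $q$ and for $N=mq+C_2$, the following subcomplex $L$ of $K$ is exact:
\[
0\to I^{N-mq}K_m\to\cdots\to I^{N-q}K_1\to I^NK_0\to0 .
\]
\end{lma}

\begin{proof}
The Rees algebra $\mathcal A=\bigoplus_{i\geq0}I^i$ is a graded quotient of $R[T]=R[T_1,\ldots,T_m]$, where we grade by the degree in $T$ and $T_j\mapsto f_j\in I^1$. The complex $L$ is the degree $N$ part of the Koszul complex of $T_1^q,\ldots,T_m^q$ on $\mathcal A$. So its $i$th homology is
\[
\Tor_i^{R[T]}\big(\mathcal A,\ R[T]/(T_1^q,\ldots,T_m^q)\big)_N .
\]
Compute this from a resolution of $\mathcal A$ by finite graded free modules, and let $C_2$ bound the degrees of the generators of its first $m+1$ terms. Since $R[T]/(T_1^q,\ldots,T_m^q)$ vanishes in degrees $\geq mq$, the result is zero for $0\leq i\leq m$.
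\end{proof}

\begin{proof}[Proof of Theorem~\ref{ag}]
Let $J\subseteq R$ be the ideal spanned by the homogenizations of the elements of $(F)$. Then $t$ is a nonzerodivisor on $R/J$, and $(R/J)[1/t]=(\kk[z]/(F))[t^{\pm1/b}]$ has dimension $n-m+1$. Thus $\dim R/(J,t)\leq n-m$. Since $\dim R/(t)=n$, homogeneous prime avoidance yields homogeneous $h_1,\ldots,h_m\in J$ of positive degree with
\[
\dim R/(h_1,\ldots,h_m,t)\leq n-m .
\]
By Proposition~\ref{loj}(a), the elements $t^{V/a}h_i$ satisfy \eqref{star}, and we may use the same $C$ for all of them.

Fix $q$, and put
\[
N=mq+C_2,\qquad g=t^{(N+C)V/a},\qquad\hh=(h_1^{N+C},\ldots,h_m^{N+C}).
\]
Then $g\hh\subseteq I^N$. By Lemma~\ref{cm}, the sequence $h_1^{N+C},\ldots,h_m^{N+C},t$ is regular. Let $H$ be the Koszul complex of $h_1^{N+C},\ldots,h_m^{N+C}$.

Multiplication by $g$, seen as a map $H_0\to K_0$, sends the image of $H_1$ into $L_0=I^N$. Since $H$ consists of free modules and $L$ is exact, this map extends step by step to a morphism of complexes $\alpha\colon H\to K$, with $\alpha(H_i)\subseteq L_i$ for $i\geq1$. The modules $H_m$ and $K_m$ have rank one, so $\alpha_m$ is multiplication by some $\Delta\in R$. The identity $\partial\alpha_m=\alpha_{m-1}\partial$ shows that $f_j^q\Delta\in\hh$ for all $j$. Since $t^l\varphi\in I$, we get $t^{lq}\varphi^q\Delta\in\hh$. But $t$ is a nonzerodivisor modulo $\hh$, so
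\begin{equation}\label{top}
\varphi^q\Delta\in\hh .
\end{equation}

Now dualize. The Koszul complex is self-dual, so
\[
0\to H_0^*\to\cdots\to H_m^*\to R/\hh\to0
\]
is exact. By \eqref{top}, the morphism $\varphi^q\alpha^*\colon K^*\to H^*$ induces the zero map $K_m^*\to R/\hh$. A morphism from a complex of free modules to a resolution with this property is null-homotopic. At the left end, the homotopy says that the map $K_0^*\to H_0^*$, which is multiplication by $g\varphi^q$, factors through $(f_1^q,\ldots,f_m^q)\colon K_0^*\to K_1^*$. In other words,
\[
t^{(C+C_2)V/a}\,\big(t^{mV/a}\varphi\big)^q=g\varphi^q\in I^{[q]} .
\]
This holds for all $q$, so Lemma~\ref{root} gives $t^{e+mV/a}\Phi\in I$.
\end{proof}

\section{Discussion of results}\label{discussion}

\subsection{The bounds}\label{compare}
In Theorems 1.2--1.5 of \cite{W}, the polytope $\Q\subseteq\R^n_{\geq0}$ contains $\Sigma^n$. Its edges at the origin therefore lie on the coordinate axes. We may take the least of their lengths as our $a$, and this is at least the minimal side length used in \cite{W}. The number $e$ there is rational, since $e\Q$ is a lattice polytope. Finally, $s\Q\subseteq s'\Q$ for $s\leq s'$. So our bounds imply those of \cite{W}, in which the multiples of $\Q$ are moreover rounded up. We have not treated the supplementary results of \cite{W} on products of simplices, or its Macaulay theorem with unequal $d_j$.

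\begin{ex}
Let $n,\delta\geq2$, and let $\Q$ be the convex hull of $\Sigma^n$ and $(\delta,\ldots,\delta)$, a polytope considered in \cite{So,HJS}. It is not smooth, since the primitive edge vectors at $(\delta,\ldots,\delta)$ have determinant $\pm(n\delta-1)$. Here $a=1$ and $V=n\delta$, and polynomials supported in $\Q$ have degree at most $d=n\delta$. If $n$ such polynomials have a finite nonempty zero set and $\Phi\in(F)$, then Theorem~\ref{ag} with $e=\deg\Phi$ gives $\deg(F_jG_j)\leq d\deg\Phi+nd^2$. The dense bound of \cite{AG} is $\deg\Phi+nd^n$.
\end{ex}

The factor $\mu$ in the exponent of Theorem~\ref{nss} is not optimal. Herrero-Jeronimo-Sabia \cite{HJS} deduced from \cite{J} that $\Phi^V\in(F)$, and that $1$ is represented in $V\Q$ when there are no common zeros. Li-Meng-Su-Zhu \cite{LMSZ} recently proved sharp Nullstellens\"atze on projective Cohen-Macaulay schemes by means of duality. These results concern powers of the radical, and do not include Theorems~\ref{ag} and~\ref{hickel}.

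\subsection{The proofs}
The plan of first bounding the orders of vanishing of $I$ and then invoking a theorem of Brian\c con-Skoda type is that of Ein-Lazarsfeld \cite{EL} and Hickel \cite{H}. It is also followed in \cite{W} and \cite{AW}. In those papers the first step is an intersection-theoretic estimate. The second relies on multiplier ideals, on the local Brian\c con-Skoda Theorem, or on residue currents. Here Proposition~\ref{loj} and Theorem~\ref{basicthm} take the place of these two steps.

The use of a toric coordinate ring for sparse bounds is due to Sombra \cite{So}. Jelonek \cite{J} introduced the device of multiplying the $F_j$ by a new variable, normalizing, and reading off a coefficient of a minimal polynomial. The valuations in Proposition~\ref{loj} are in essence those of Rees, see \cite[Chapter~10]{HS}. For $m\leq n$, the proof of Theorem~\ref{basicthm} is the Hochster-Huneke proof \cite{HH} of the Brian\c con-Skoda Theorem; for degree conditions of this kind in the case of ideals primary to the irrelevant ideal, see Smith \cite{Sm}. The complex $L$ is modelled on the Skoda complex of multiplier ideals, cf.\ \cite{EL}. Dualizing a comparison map of complexes is familiar from linkage \cite{PS}, and dual Koszul maps also play a role in \cite{LMSZ}.

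\begin{thebibliography}{LMSZ}

\bibitem[AG]{AG} M.~Andersson and E.~G\"otmark, \emph{Explicit representation of membership in polynomial ideals}, Math. Ann. \textbf{349} (2011), 345--365.

\bibitem[AW]{AW} M.~Andersson and E.~Wulcan, \emph{Global effective versions of the Brian\c con-Skoda-Huneke theorem}, Invent. Math. \textbf{200} (2015), 607--651.

\bibitem[Br]{Br} W.~D.~Brownawell, \emph{Bounds for the degrees in the Nullstellensatz}, Ann. of Math. \textbf{126} (1987), 577--591.

\bibitem[CDV]{CDV} W.~Castryck, J.~Denef and F.~Vercauteren, \emph{Computing zeta functions of nondegenerate curves}, Int. Math. Res. Pap. (2006), Art. ID 72017.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. \textbf{137} (1999), 427--448.

\bibitem[HJS]{HJS} M.~I.~Herrero, G.~Jeronimo and J.~Sabia, \emph{On degree bounds for the sparse Nullstellensatz}, arXiv:1812.05505.

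\bibitem[Hi]{H} M.~Hickel, \emph{Solution d'une conjecture de C.~Berenstein--A.~Yger et invariants de contact \`a l'infini}, Ann. Inst. Fourier \textbf{51} (2001), 707--744.

\bibitem[Ho]{Ho} M.~Hochster, \emph{Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HS]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[J]{J} Z.~Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. \textbf{162} (2005), 1--17.

\bibitem[K]{K} J.~Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem[LMSZ]{LMSZ} Z.~Li, X.~Meng, X.~Su and L.~Zhu, \emph{Sharp effective Nullstellensatz for projective Cohen-Macaulay schemes}, arXiv:2610.34946.

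\bibitem[M]{M} D.~Marker, \emph{Model theory: an introduction}, Springer, 2002.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[Sm]{Sm} K.~E.~Smith, \emph{Tight closure in graded rings}, J. Math. Kyoto Univ. \textbf{37} (1997), 35--53.

\bibitem[So]{So} M.~Sombra, \emph{A sparse effective Nullstellensatz}, Adv. in Appl. Math. \textbf{22} (1999), 271--295.

\bibitem[W]{W} E.~Wulcan, \emph{Sparse effective membership problems via residue currents}, Math. Ann. \textbf{350} (2011), 661--682; arXiv:0903.3618.

\end{thebibliography}

\end{document}
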